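# Contact Schwarzian derivatives by straight lines: an elementary proof of Fox's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fox attached a Schwarzian cocycle and an invariant second-order operator $L$ to every contact projective structure in dimension $2n-1$. His main theorem gives the transformation law of $L$, characterizes flatness by the existence of $2n$ solutions of $Lu=0$, and reconstructs contactomorphisms from their Schwarzians. We give a short proof that uses only Darboux's theorem, the inverse function theorem and basic facts about ordinary differential equations. The solutions of $Lu=0$ straighten the contact geodesics, and one Gram–Schmidt step shows that a structure with straight contact geodesics is flat. The proof covers all dimensions and arbitrary contact torsion at once.

## 1. The theorem

### Notation

Everything is smooth. Let $(M,H)$ be a contact manifold of dimension $2n-1\ge 3$, and put $m=2n-2$. Vectors in $H$ are called *horizontal*. A local contact form $\theta$ has Reeb field $T$, and $\omega=d\theta$. Latin indices refer to $H$, and parentheses denote symmetrization. As in [F2],
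$$\omega^{pq}\omega_{rq}=\delta^p_r,\qquad \gamma^p=\omega^{pq}\gamma_q,\qquad \gamma_p=\gamma^q\omega_{qp},$$
so that $a^pb_p=-a_pb^p$. We write $\gamma^\sharp$ for the vector $\gamma^p$; thus $\omega(\gamma^\sharp,Y)=\gamma(Y)$.

Let $\mathcal C$ be the bundle of trace-free tensors $C_{ij}{}^k$ with $C_{ijk}=C_{ikj}$. Let $\mathcal S\subset\mathcal C$ consist of those with $C_{ijk}$ totally symmetric.

Once $\theta$ is chosen, a section of the density bundle $\mathcal E[1]$ is a function $u$, and $\nabla_ku$ is its horizontal differential. Replacing $\theta$ by $\pm e^{2f}\theta$ replaces $u$ by $e^fu$. (The possible choices of $\mathcal E[1]$ in [F2] differ by locally constant signs, which affect nothing below.)

A *contact projective structure* $\mathcal G$ is a family of unparametrized horizontal curves, one in each horizontal direction at each point, which are geodesics of some affine connection. These curves are the *contact geodesics*. The *model* is $\mathbb P(\mathbb R^{2n})$, with the contact structure $\ker\Omega(x,dx)$ of a constant symplectic form $\Omega$ and the projective lines tangent to it. A structure is *flat* if it is locally equivalent to the model.

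Each $\theta$ determines a canonical connection $\nabla$ representing $\mathcal G$, with contact torsion $\tau$. Both are constructed in Lemma 1.

**Theorem** ([F2, Theorem 2.1]). *To each contactomorphism $\phi$ there is associated $S=S(\phi)\in\Gamma(\mathcal C)$ with the following properties.*

**(i)** *$S(\phi)=0$ if and only if $\phi$ is an automorphism of $\mathcal G$.*

**(ii)** *$S(\phi\circ\psi)=\psi^*S(\phi)+S(\psi)$.*

**(iii)** *There is a differential operator $L:\mathcal E[1]\to S^2H^*\otimes\mathcal E[1]$, invariantly associated with $\mathcal G$, such that ${}^\phi L=\phi^*\circ L\circ(\phi^{-1})^*$ satisfies*
$${}^\phi L_{ij}u-L_{ij}u=-S_{(ij)}{}^k\nabla_ku+\frac{1}{2n(2n-3)}U_{ij}u+\frac{n-1}{n(2n-3)}V_{ij}u,\tag{1}$$
*where*
$$U_{ij}=\nabla^pS_{pij}-S_{pqi}S^{pq}{}_j,\qquad V_{ij}=\nabla_pS_{(ij)}{}^p-S_{q(j}{}^pS_{i)p}{}^q-S_{q(j}{}^p\tau_{i)p}{}^q.$$
*If $\tau=0$, then $S\in\Gamma(\mathcal S)$ and*
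$${}^\phi L_{ij}u-L_{ij}u=-S_{ij}{}^k\nabla_ku+\frac1{2n}\left(\nabla_pS_{ij}{}^p-S_{qj}{}^pS_{ip}{}^q\right)u.\tag{2}$$

**(iv)** *$\mathcal G$ is flat if and only if every point has a connected neighborhood on which $Lu=0$ has $2n$ linearly independent solutions.*

**(v)** *If $\mathcal G$ is flat, then ${}^\phi Lu=0$ has locally $2n$ linearly independent solutions, from which $\phi$ can be reconstructed: in a flat chart on the target, $\phi=[u^1:\dots:u^{2n}]$.*

The arXiv version of [F2] prints the coefficient of $U_{ij}$ as $1/(2n(3-2n))$. This is a sign misprint: Section 5 shows that it is incompatible with (2).

Linear independence here means independence over $\mathbb R$. In [F2] it means independence of 1-jets. Lemma 3 shows that the two notions agree for solutions.

### Previous work

Sato [S] and Ozawa–Sato [OS] treated the flat three-dimensional case. The general theorem is due to Fox [F2]. Sato–Suzuki [SS] give an equivalent definition of the contact Schwarzian of the flat model.

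Fox's proof rests on the theory in [F1], including the ambient connection. It identifies solutions of $Lu=0$ with parallel ambient one-forms, uses the equivalence between flatness of the ambient connection and flatness of $\mathcal G$, and finds the model solutions by highest weight theory. The argument written for (iv), [F2, Proposition 3.2], assumes $\tau=0$.

The ambient connection can also be obtained from a canonical Cartan connection [ČŽ]. Bounds on the dimension of solution spaces follow from general prolongation theory [EG, N]. I know of no earlier proof of the full theorem that avoids the ambient or Cartan connection.

### What is new

The definitions of $\nabla$, $S$ and $L$, and the formal proof of (i) and (ii), are Fox's. Sections 2 and 3 derive everything needed about these objects directly, and no result of [F1] or [F2] is assumed.

The main simplification is the proof of (iv) and (v) in Section 4. It uses no curvature identity, no ambient, tractor or Cartan connection, and no representation theory. It needs no hypothesis on $\tau$ and no separate argument in dimension three. It also shows that $2n$ solutions force flatness *whatever the zeroth-order term of $L$ may be*.

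The key step, Lemma 4, is a local version of the classical description of null polarities by skew forms (compare [LS] and [BvN]). The contribution is its short proof and the observation that it can replace the machinery above.

## 2. The connection and the cocycle

By Darboux's theorem, any contact form is locally
$$\theta=\tfrac12(dx^0+\omega_{pq}x^pdx^q)$$
with $\omega_{pq}$ constant. The *Darboux frame* $X_i=\partial_i+\omega_{ip}x^p\partial_0$, $T=2\partial_0$ satisfies
$$[X_i,X_j]=-\omega_{ij}T,\qquad [T,X_i]=0.$$
For a connection $\nabla$ on the vector bundle $H$, define
$$\tau(X,Y)=\nabla_XY-\nabla_YX-[X,Y]-\omega(X,Y)T\in\Gamma(H),\qquad X,Y\in\Gamma(H).$$

**Lemma 1.** *For each $\theta$ there is a unique connection $\nabla$ on $H$ such that:*

- (a) *the nonconstant horizontal curves with $\nabla_{\dot c}\dot c=0$ parametrize the contact geodesics;*
- (b) $\nabla_TY=[T,Y]$;
- (c) $\nabla\omega=0$;
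- (d) $\tau_{pj}{}^p=0$.

*All traces of $\tau$ vanish. For a fixed $\theta$, the connections of two structures differ by a section of $\mathcal C$. If $\tilde\theta=\pm e^{2f}\theta$ and $\gamma=df|_H$, then for horizontal $X,Y$,*
$$\tilde\nabla_XY=\nabla_XY+\gamma(X)Y+\gamma(Y)X+\omega(X,Y)\gamma^\sharp.\tag{3}$$

Extended by $\nabla T=0$, this is the connection of [F1, Theorem A].

*Proof.* Local uniqueness allows patching, so we work in a Darboux frame and write $\nabla_{X_i}X_j=\Gamma_{ij}{}^kX_k$. Conditions (b) and (c) say that $\nabla_TX_j=0$ and $\Gamma_{ijk}=\Gamma_{ikj}$. Also $\tau_{ij}{}^k=\Gamma_{ij}{}^k-\Gamma_{ji}{}^k$.

Let $D$ be an affine connection defining $\mathcal G$. Differentiating $\theta(\dot c)=0$ along contact geodesics shows that $D_XX$ is horizontal whenever $X$ is. Condition (a) says that the quadratic map $q(X)=\nabla_XX-D_XX$ satisfies $q(X)\wedge X=0$. Equivalently, $q(X)=\sigma(X)X$ for some $\sigma\in\Gamma(H^*)$: the identities $X^1q^k=X^kq^1$ force the polynomial $X^1$ to divide $q^1$. Thus each $\sigma$ prescribes $\Gamma_{(ij)k}$.

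The map
$$H^*\otimes S^2H^*\to S^2H^*\otimes H^*,\qquad \Gamma_{ijk}\mapsto\Gamma_{(ij)k},$$
is injective, since a tensor skew in its first two indices and symmetric in its last two is zero. By equality of ranks it is bijective. Hence each $\sigma$ gives exactly one connection satisfying (a)–(c). If $\mathring\Gamma$ corresponds to $\sigma=0$, this connection is
$$\Gamma_{ij}{}^k=\mathring\Gamma_{ij}{}^k+\sigma_j\delta_i^k+\omega_{ij}\sigma^k.$$
Since $\Gamma_{jp}{}^p=0$, we have
$$\tau_{pj}{}^p=\Gamma_{pj}{}^p=\mathring\Gamma_{pj}{}^p+(m+1)\sigma_j.$$
So exactly one $\sigma$ satisfies (d). For this $\sigma$, all traces of $\Gamma$ vanish, by its symmetry. The assertions about $\tau$ and $\mathcal C$ follow.

Conditions (a)–(d) are unchanged by $\theta\mapsto-\theta$. For $\tilde\theta=e^{2f}\theta$ we have $\tilde\omega|_H=e^{2f}\omega|_H$ and $\tilde T=e^{-2f}(T+2\gamma^\sharp)$. Define $\tilde\nabla$ by (3) and (b).

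It satisfies (a), because $\tilde\nabla_XX=\nabla_XX+2\gamma(X)X$. It satisfies (c) along $\tilde T$, because the Reeb flow preserves $\tilde\omega$. It satisfies (c) along $H$, because the last two terms of (3) define an element of $\mathfrak{sp}(H)$, so that $\tilde\nabla_X\omega=-2\gamma(X)\omega$. Finally,
$$\tilde\tau-\tau=\omega\otimes(2\gamma^\sharp+T-e^{2f}\tilde T)=0,$$
which gives (d). ∎

**Proof of (i) and (ii).** For two structures, let $\mathcal G'-\mathcal G\in\Gamma(\mathcal C)$ be the difference of their connections for the same $\theta$. By (3) it does not depend on $\theta$. It is therefore globally defined and commutes with pullback by contactomorphisms. It vanishes exactly when $\mathcal G'=\mathcal G$. Put
$$S(\phi)=\phi^*\mathcal G-\mathcal G.$$
Then (i) is immediate, and (ii) is the identity
$$\psi^*\phi^*\mathcal G-\mathcal G=\psi^*(\phi^*\mathcal G-\mathcal G)+(\psi^*\mathcal G-\mathcal G).\qquad∎$$

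## 3. The operator

Let $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$, write $R(X_i,X_j)X_k=R_{ijk}{}^lX_l$, and put $R_{ij}=R_{ipj}{}^p$. Following Fox, define
$$L_{ij}u=\nabla_{(i}\nabla_{j)}u-P_{ij}u,\qquad P_{ij}=\frac{mR_{(ij)}+\frac12R_p{}^p{}_{ij}}{(m+2)(m-1)}.\tag{4}$$
The denominator equals $2n(2n-3)$. By (c), $R_{ijkl}$ is symmetric in $k,l$, so $P$ is symmetric.

We use one standard formula twice. Adding an $\operatorname{End}(H)$-valued one-form $A$ to $\nabla$ changes the curvature by $d^\nabla A+A\wedge A$. Write $A(X_i)X_k=A_{ik}{}^lX_l$ and $A(T)X_k=A_{0k}{}^lX_l$. By the definition of $\tau$, the change in $R_{ijk}{}^l$ is
$$\nabla_iA_{jk}{}^l-\nabla_jA_{ik}{}^l+\tau_{ij}{}^qA_{qk}{}^l+\omega_{ij}A_{0k}{}^l+A_{iq}{}^lA_{jk}{}^q-A_{jq}{}^lA_{ik}{}^q.\tag{5}$$

**Lemma 2.** *As an operator on $\mathcal E[1]$, $L$ does not depend on $\theta$.*

*Proof.* Changing the sign of $\theta$ changes nothing in (4). Let $\nabla^t$ and $L^t$ belong to $\theta_t=e^{2tf}\theta$. We must show that $e^{-tf}L^t(e^{tf}u)$ is constant in $t$. Since $\theta$ and $u$ are arbitrary, it suffices to show that its derivative at $t=0$ vanishes. A dot denotes this derivative. Put
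$$\gamma=df|_H,\qquad h_{kl}=\nabla_{(k}\gamma_{l)},\qquad \beta_{kl}=\gamma^q\tau_{q(kl)}.$$

The first term of $L$ is the quadratic form $X\mapsto XXu-(\nabla_XX)u$. Since $\nabla^t_XX=\nabla_XX+2t\gamma(X)X$, the Leibniz rule shows that its contribution to the derivative is $hu$. It remains to prove that $\dot P=h$.

Let $A=\dot\nabla$. With $Z_t=T+2t\gamma^\sharp$, condition (b) for $\theta_t$ reads
$$\nabla^t_{Z_t}Y=[Z_t,Y]+2t\gamma(Y)Z_t.$$
Differentiating gives $A(T)Y=-2\nabla_Y\gamma^\sharp-2\tau(\gamma^\sharp,Y)$. Together with (3), this yields
$$A_{j(kl)}=\omega_{jk}\gamma_l+\omega_{jl}\gamma_k,\qquad A_{0(kl)}=-2(h+\beta)_{kl}.$$
Each $\nabla^t$ preserves a multiple of $\omega|_H$, so $\dot R_{ijkl}:=\dot R_{ijk}{}^q\omega_{ql}$ is symmetric in $k,l$. We may therefore symmetrize the linear part of (5):
$$\begin{aligned}\dot R_{ijkl}={}&(\omega_{jk}\nabla_i\gamma_l+\omega_{jl}\nabla_i\gamma_k)-(\omega_{ik}\nabla_j\gamma_l+\omega_{il}\nabla_j\gamma_k)\\&+(\tau_{ijk}\gamma_l+\tau_{ijl}\gamma_k)-2\omega_{ij}(h+\beta)_{kl}.\end{aligned}$$

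The two contractions of $R_{ijk}{}^l$ used in (4) are unaffected by rescaling $\omega$, so they commute with the dot. Contract the four terms first with $\omega^{jl}$, symmetrizing in $i,k$, and then with $\omega^{ij}$. Since $\tau$ is trace-free, the results are
$$\begin{aligned}\dot R_{(ik)}&=\big[(m+1)h-h-\beta+2(h+\beta)\big]_{ik}=\big[(m+2)h+\beta\big]_{ik},\\ \dot R_p{}^p{}_{kl}&=\big[-2h-2h+0-2m(h+\beta)\big]_{kl}=-2\big[(m+2)h+m\beta\big]_{kl}.\end{aligned}$$
In (4) the terms in $\beta$ cancel, and $\dot P=h$. ∎

**Proof of (iii).** By Lemma 2, $L$ is invariantly associated with $\mathcal G$. Hence ${}^\phi L$ is the operator of $\phi^*\mathcal G$, whose connection for $\theta$ is $\nabla+S$.

Apply (5) with $A_{ij}{}^k=S_{ij}{}^k$ and $A_{0j}{}^k=0$. Since $S$ and $\tau$ are trace-free, $R_{ij}$ changes by
$$-\nabla_pS_{ij}{}^p+\tau_{ip}{}^qS_{qj}{}^p+S_{ip}{}^qS_{qj}{}^p,$$
whose symmetric part is $-V_{ij}$. Likewise $R_p{}^p{}_{ij}$ changes by
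$$-2\nabla^pS_{pij}+2S_{pqi}S^{pq}{}_j=-2U_{ij}.$$
The term $\nabla_{(i}\nabla_{j)}u$ changes by $-S_{(ij)}{}^k\nabla_ku$. Substituting in (4) gives (1).

The proof of Lemma 1 showed that $\tau$ does not depend on $\theta$. Therefore $S_{ij}{}^k-S_{ji}{}^k=(\phi^*\tau-\tau)_{ij}{}^k$. If $\tau=0$, then $S_{ijk}$ is totally symmetric, and the rule $a^pb_p=-a_pb^p$ gives $U=-V$. The coefficient of $V$ in (1) becomes
$$\frac{(2n-2)-1}{2n(2n-3)}=\frac1{2n},$$
which is (2). ∎

## 4. Flatness and reconstruction

**Lemma 3.** *A solution of $Lu=0$ on a connected open set is determined by its 1-jet at any one point. In particular, the solution space has dimension at most $2n$.*

*Proof.* Work in a Darboux frame. Let $J_H$ be the $C^\infty$-span of $u,X_1u,\dots,X_mu$, and let $J$ be the $C^\infty$-span of these functions and $Tu$.

The equation gives $(X_iX_j+X_jX_i)u\in J_H$. Since $[X_i,X_j]u\in J$, it follows that $X_iJ_H\subset J$. Given $i$, choose $j$ with $\omega_{ij}\ne0$. Because $X_i$ commutes with $[X_i,X_j]$,
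$$-3\omega_{ij}X_iT=3X_i[X_i,X_j]=X_i(X_iX_j+X_jX_i)-2X_jX_i^2\qquad\text{(no summation)}.$$
Thus $X_iTu\in J$. So $J$ is stable under every $X_i$, and hence under $T$, which is a multiple of a commutator.

The vector $(u,X_1u,\dots,X_mu,Tu)$ therefore satisfies a homogeneous linear ODE along every curve. The set where the 1-jet of $u$ vanishes is thus open as well as closed. ∎

**Lemma 4.** *Let $H$ be a contact structure on an open ball $B$ in an affine chart of $\mathbb P(\mathbb R^{2n})$. Suppose that every chord of $B$ tangent to $H$ at one point is tangent to $H$ everywhere. Then, near each point, $H=\ker\Omega(x,dx)$ for a constant symplectic form $\Omega$.*

*Proof.* Let $K=\{s(1,\xi):s>0,\ \xi\in B\}$ be the open convex cone over $B$, with projection $\pi:K\to B$. Choose a contact form $\theta$ on $B$. For $x\in K$ and $y\in\mathbb R^{2n}$ put
$$b(x,y)=(\pi^*\theta)_x(y),\qquad x^\perp=\ker b(x,\cdot).$$
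Then $b$ is linear in $y$, and $b(x,x)=0$. The hypothesis gives
$$b(x,y)=0\iff b(y,x)=0\qquad(x,y\in K).\tag{6}$$
We shall rescale $b$ to make it skew, and hence linear in $x$ as well.

Fix $x_0\in K$. There is $w_0\in K\cap x_0^\perp$ with $w_0^\perp\ne x_0^\perp$, since otherwise $\pi(K\cap x_0^\perp)$ would be an integral hypersurface of $H$. The set $K\cap w_0^\perp$ is nonempty and open in $w_0^\perp$, so it contains some $y_0\notin x_0^\perp$. Put $z=x_0+y_0+w_0\in K$. By (6),
$$b(x_0,z)=b(x_0,y_0)\neq0,\qquad b(y_0,z)=b(y_0,x_0)\ne0.$$
Hence, for $(x,y)$ near $(x_0,y_0)$, $b$ is nonzero on all six ordered pairs of distinct vectors among $x,y,z$. Moreover, the Gram–Schmidt vector
$$w=z-\frac{b(y,z)}{b(y,x)}\,x-\frac{b(x,z)}{b(x,y)}\,y$$
is near $w_0$, so it lies in $K$.

By construction $b(x,w)=b(y,w)=0$. By (6), the hyperplane $w^\perp$ contains $x$ and $y$. It also contains $w$, and therefore $z$. Using (6) again, we get $b(z,w)=0$, that is,
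$$\frac{b(y,z)\,b(z,x)}{b(y,x)}+\frac{b(x,z)\,b(z,y)}{b(x,y)}=0.$$
With $\lambda(x)=b(z,x)/b(x,z)$, this reads
$$\lambda(x)\,b(x,y)=-\lambda(y)\,b(y,x).$$
The right side is linear in $x$. Let $y$ run through a basis of $\mathbb R^{2n}$ chosen near $y_0$. We obtain a constant bilinear form $\Omega$ such that
$$\lambda(x)\,b(x,\cdot)=\Omega(x,\cdot)\qquad\text{for $x$ near }x_0.$$
It is skew, because $\Omega(x,x)=0$ on an open set.

Finally, differentiating $\lambda\,\pi^*\theta=\Omega(x,dx)$ gives $2\Omega=\lambda\,\pi^*d\theta$ on $x_0^\perp$. By the contact condition, the kernel of this restricted form is $\mathbb Rx_0$. Any vector in $\ker\Omega$ lies in $x_0^\perp$, hence in $\mathbb Rx_0$. Since $\Omega(x_0,\cdot)\ne0$, the form $\Omega$ is nondegenerate. ∎

**Proof of (iv).** Suppose that $u=(u^1,\dots,u^{2n})$ consists of independent solutions on a connected neighborhood of $p$. By Lemma 3 their 1-jets at $p$ are independent. So $u(p)$ and the $2n-1$ partial derivatives of $u$ at $p$ form a basis of $\mathbb R^{2n}$. Consequently
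$$F=[u^1:\dots:u^{2n}]$$
maps a neighborhood of $p$ diffeomorphically onto a ball $B$ in an affine chart.

Along a contact geodesic parametrized with $\nabla_{\dot c}\dot c=0$, the equation $Lu=0$ gives
$$(u\circ c)''=P(\dot c,\dot c)\,u\circ c.$$
Thus $u\circ c$ stays in the plane spanned by its initial value and initial velocity. In other words, $F$ maps contact geodesics into lines.

On any chord of $B$, the set of points of tangency to $F_*H$ is closed. It is also open, because the image of the contact geodesic through such a point, in the direction of the chord, is an open piece of the chord. So Lemma 4 applies. Near $p$, the map $F$ carries $H$ to a model contact structure and the contact geodesics to its tangent lines. Hence $\mathcal G$ is flat.

For the converse it suffices, by Lemma 2, to treat the model. A symplectic basis gives, around any point, an affine chart in which $\frac12\Omega(x,dx)$ is the Darboux form of Section 2. For constant $a^i$, the integral curves of $a^iX_i$ are straight lines. Hence $\Gamma=0$ satisfies (a)–(d), so $R=0$ and
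$$L_{ij}=\tfrac12(X_iX_j+X_jX_i).$$
This operator annihilates the $2n$ functions $1,x^1,\dots,x^m,x^0$. ∎

**Proof of (v).** Let $\kappa$ be an equivalence from a neighborhood of $\phi(p)$ into such a chart of the model. Let $u^1,\dots,u^{2n}$ be the pullbacks by $\kappa\circ\phi$ of the densities $1,x^1,\dots,x^m,x^0$. By Lemma 2 they are independent solutions of ${}^\phi Lu=0$. A ratio of two such densities pulls back as a function, so
$$\kappa\circ\phi=[u^1:\dots:u^{2n}].\qquad∎$$

The reconstruction can be carried out from $S(\phi)$ alone. Formula (2) determines ${}^\phi L$. By Lemma 3, any basis $v$ of its local solutions equals $gu$ for a constant invertible matrix $g$. The map $[v]$ therefore carries $H$ to the contact structure of some constant symplectic form. Change the basis so that this form is $\Omega$.

Now $g^*\Omega$ and $\Omega$ define the same contact structure on an open set. Thus $\Omega^{-1}g^*\Omega$ has an open set of eigenvectors, and so is a scalar. We have recovered $\kappa\circ\phi$ up to a conformally symplectic linear map. Such maps are automorphisms of the model, so by (i) and (ii) this ambiguity is unavoidable.

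## 5. The sign in formula (1)

Suppose $\tau=0$, so that $U=-V$. The printed coefficient $1/(2n(3-2n))$ would give the zeroth-order term $\frac{2n-1}{2n(2n-3)}V$. Formula (2), which is printed correctly in [F2], gives $\frac1{2n}V$. The two agree only if $V=0$.

But $V$ need not vanish. On the flat $\mathbb R^{2n-1}$, define
$$\phi^{-1}(x^i,x^0)=\big(\sqrt{\cosh x^0}\;x^i,\ \sinh x^0\big).$$
Then $(\phi^{-1})^*\theta=(\cosh x^0)\,\theta$, so $\phi^{-1}$ pulls the density $1$ back to $(\cosh x^0)^{-1/2}$. By Section 4 the solutions of $Lu=0$ are exactly the affine functions, and this function is not affine. Hence, by (2), $V=2n\,{}^\phi L(1)\ne0$.
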